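\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\begin{document}
\title{Failure of the $h^{-4/3}$ geometric rigidity estimate in clamped hyperbolic thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a clamped shell of thickness $h$ with a negatively curved mid-surface, the best constant in Korn's first inequality has order $h^{-4/3}$. The constant in the nonlinear estimate of Friesecke, James and M\"uller was conjectured to have the same order. Chen and Yao recently confirmed this when the mid-surface carries a positive definite self-stress. We disprove the conjecture. If a subdomain with boundary in general position carries no nonzero positive semidefinite self-stress, then the nonlinear constant is at least $ch^{-3/2}$. This lower bound holds on a $C^2$-open and dense set of hyperbolic surfaces, and it can be realized by injective deformations with gradient uniformly close to the identity. It also separates two isometric surfaces of curvature $-1$, so Gaussian curvature does not determine nonlinear rigidity. Finally, we show that a uniformly positive self-stress is necessary and sufficient for the nonlinear Korn--Poincar\'e inequality.
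\end{abstract}

\section{Introduction}

Let $S\subset\R^3$ be a smooth surface with boundary and with unit normal $n$. We work in the thin domains of \cite{H2},
\begin{equation}
\Omega^h=\{x+tn(x):\ x\in S,\ -g_1^h(x)<t<g_2^h(x)\},\qquad h\le g_i^h\le c_1h,\quad |\nabla g_i^h|\le c_2h .
\end{equation}
A displacement $u\in W^{1,p}(\Omega^h,\R^3)$, $1<p<\infty$, is \emph{clamped} if it vanishes on the part of $\partial\Omega^h$ lying over $\partial S$. Let $C_I(h)$ and $C_{II}(h)$ be the least constants for which all clamped displacements satisfy
\begin{align}
\|\nabla u\|_p^2&\le C_I(h)\,\|\dist(I+\nabla u,SO(3))\|_p^2,\label{FJM}\\
\|\nabla u\|_p^2&\le C_{II}(h)\,\|e(u)\|_p^2,\qquad e(u)=\tfrac12(\nabla u+\nabla u^T).\label{Korn}
\end{align}
The first inequality is the clamped form of the geometric rigidity estimate \cite{FJM1,FJM2}. The second, its linearization, is Korn's first inequality. One always has $C_{II}\le C_I\le Ch^{-2}$, and the order $h^{-2}$ is attained by plates. Finding the order of $C_I$ for curved shells is the problem behind the interpolation inequalities of \cite{H2,H3}.

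For $p=2$ and under mild assumptions on $S$, the linear constant has order $h^{-1}$, $h^{-3/2}$ or $h^{-4/3}$ according as $S$ is elliptic, parabolic or hyperbolic \cite{GH,H1,Y1}. As noted in \cite{H2}, the usual passage from (\ref{Korn}) to (\ref{FJM}) loses powers of $h$. The conjecture that the two constants nevertheless have the same order is stated by Yao \cite{Y2}; see also the discussion in \cite{H3}. Since a free shell may simply bend, we consider it for clamped shells, as in \cite{CY1,CY2}. In the hyperbolic case the evidence has been favorable. A saddle has no cap that could be cut off by a plane and reflected. Chen and Yao proved (\ref{FJM}) with every exponent above $11/6$ for minimal and ruled surfaces \cite{CY1}. They then reached the sharp exponent $4/3$ for surfaces that have a global asymptotic chart and a positive definite self-stress \cite{CY2}.

We show that the hyperbolic conjecture is false, and that the self-stress is the reason. The asymptotic lines of $S$ behave like a net of cables. If the net cannot be put under tension, then a neighborhood of $S$ can be moved, with the edge fixed, without lengthening any curve. We turn such a motion into finitely many mirror folds, and rounding the folds gives $C_I\ge ch^{-3/2}$. A net whose cables are slightly wavy over many periods cannot be put under tension. This makes the failure generic in the $C^2$ topology.

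Several ingredients are classical. The duality between stresses and contracting motions comes from the theory of tensegrities \cite{RW}. Approximation of short maps by piecewise isometries goes back to Zalgaller, Krat and Akopyan, see \cite{PY}. We need a version with boundary conditions and finitely many pieces, and derive it from Brehm's theorem \cite{B}. The width $\sqrt h$ of a rounded curved fold is Pogorelov's \cite{P}, and we taper the folds at their ends in the manner of Conti and Maggi \cite{CM}.

\section{Notation}

Throughout, $M\subset\R^3$ is an embedded oriented $C^\infty$ surface, and $S\Subset M$ is a connected open set with nonempty Lipschitz boundary. We call $S$ \emph{hyperbolic} if its Gaussian curvature is negative on $\bar S$. All estimates are for small $h$, with constants $c,C>0$ that depend neither on $h$ nor on the field being estimated. We put $q=p/(p-1)$.

The derivative of $V$ along a tangent vector $X$ is written $XV$, and $\Pi(X,Y)=Xn\cdot Y$. The membrane strain of $V=w+\psi n\colon S\to\R^3$, with $w$ tangent, is
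\[
\gamma(V)(X,Y)=\tfrac12(XV\cdot Y+YV\cdot X),\qquad \gamma(V)=\gamma(w)+\psi\Pi .
\]
We denote by $\gamma^+$ the positive part of the largest eigenvalue of $\gamma$. The Kirchhoff extension $\mathcal KV(x+tn)=V-t(dV)^Tn$ satisfies
\begin{equation}\label{KL}
e(\mathcal KV)=\gamma(V)+O\big(|t|(|\nabla V|+|\nabla^2V|)\big),
\end{equation}
where $\gamma(V)$ is regarded as a $3\times3$ matrix annihilating $n$.

A tangent vector is \emph{asymptotic} if $\Pi(X,X)=0$. On a hyperbolic surface these vectors form two transversal line fields. Given a smooth field $Q$ of quadratic forms, there is a unique smooth $\psi$ for which $Q+\psi\Pi$ is diagonal in an asymptotic basis, and the diagonal entries are those of $Q$. We say that $\psi$ \emph{diagonalizes} $Q$. In local asymptotic coordinates $r(x_1,x_2)$ one has $\partial_i^2r=\Gamma_{ii}^1\partial_1r+\Gamma_{ii}^2\partial_2r$. Hence, with $w_i=V\cdot\partial_ir$,
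\begin{equation}\label{gii}
\gamma_{ii}(V)=\partial_iw_i-\Gamma^1_{ii}w_1-\Gamma^2_{ii}w_2 .
\end{equation}
The covariant Hessian of a function $\rho$ on $S$ is $\nabla^2\rho=\gamma(\nabla\rho)$.

A \emph{self-stress} on an open set $D\subset M$ is a Radon measure $\sigma$ on $D$, with values in symmetric tangent tensors, such that
\[
\int_D\gamma(V):d\sigma=0\qquad\text{for all }V\in C_c^\infty(D,\R^3).
\]
It is \emph{tensile} if it is positive semidefinite. It is \emph{uniformly tensile} if it is a function and $\sigma\ge cI$ for some $c>0$.

A domain $D\subset S$ with smooth boundary is in \emph{general position} if, wherever an asymptotic line is tangent to $\partial D$, the geodesic curvature of the line differs from zero and from that of $\partial D$, the two curves being oriented alike.

For upper bounds we use the following condition.
\begin{itemize}
\item[(H)] There is a smooth function $\tau$ near $\bar S$ with $X\tau\ne0$ for all asymptotic $X\neq0$.
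\end{itemize}
It holds if $\bar S$ lies in one asymptotic chart (take $\tau=x_1+x_2$), and it survives $C^2$-small perturbations of the surface.

Finally, $C_I^\eta(h)$ is the least constant in (\ref{FJM}) for clamped displacements with $\|\nabla u\|_\infty\le\eta$. Thus $C_{II}\le C_I^\eta\le C_I$.

\section{Main results}

The first theorem gives the mechanism of failure. Note that $1+1/p>4/3$ for $p<3$, and that $1+1/p=3/2$ for $p=2$.

\begin{theorem}[Shells without tension]\label{T1}
Let $S$ be hyperbolic and $1<p<3$. Suppose that some domain $D\subset S$ in general position carries no nonzero tensile self-stress. Then
\begin{equation}\label{lower}
C_I(h)\ge ch^{-1-1/p}.
\end{equation}
\end{theorem}

Lemma~\ref{L:ex} gives explicit examples, which are graphs of solutions of $\det\nabla^2f=-1$. A small copy of such an example can be inserted anywhere.

\begin{theorem}[Generic failure]\label{T2}
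Let $S$ be hyperbolic and $\eta>0$. There is a smooth hyperbolic surface $S'$, as close to $S$ in $C^2$ as we wish and equal to $S$ outside a prescribed disc, for which
\begin{equation}\label{lowereta}
C_I^\eta(h)\ge ch^{-1-1/p},\qquad 1<p<3 .
\end{equation}
Every smooth embedding of $\bar S'$ that is sufficiently $C^0$-close to the inclusion satisfies (\ref{lower}). In particular, (\ref{lower}) holds on a set of smooth hyperbolic surfaces that is open and dense in the $C^2$ topology.
\end{theorem}

\begin{theorem}[Curvature does not determine rigidity]\label{T3}
Let $p=2$ and $\eta>0$. There are two isometric embedded discs $S_0$ and $S_1$ of Gaussian curvature $-1$ such that $C_{II}(h)\asymp h^{-4/3}$ for both, while
\[
C_I(h)\asymp h^{-4/3}\quad\text{for }S_0,\qquad C_I^\eta(h)\ge ch^{-3/2}\quad\text{for }S_1 .
\]
\end{theorem}

For small $\eta$, the deformations $x+u(x)$ that realize these bounds on $C_I^\eta$ are injective and preserve orientation. The failure is therefore not caused by interpenetration or by large rotations. The last theorem describes the opposite situation.

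\begin{theorem}[Shells under tension]\label{T4}
Let $S$ be hyperbolic, assume (H), and let $1<p<\infty$. Then $C_{II}(h)\asymp h^{-4/3}$. Moreover, the following are equivalent.
\begin{itemize}
\item[(i)] $S$ carries a uniformly tensile self-stress $\sigma\in L^q(S)$.
\item[(ii)] For small $h$, all clamped displacements satisfy the nonlinear Korn--Poincar\'e inequality
\[
\|u-(u\cdot n)n\|_p\le C\|\dist(I+\nabla u,SO(3))\|_p .
\]
\end{itemize}
If they hold, then $C_I(h)\asymp h^{-4/3}$.
\end{theorem}

For $p=2$ the linear estimate is due to Harutyunyan \cite{H1} and Yao \cite{Y1}, under somewhat different assumptions. The consequences of (i) are due to Chen and Yao \cite{CY2} for $p=2$, constant thickness, smooth $\sigma$ and one asymptotic chart. Our proof of these parts follows their scheme. The new point in Theorem~\ref{T4} is the necessity of (i).

We do not determine the exact order of $C_I$ in Theorem~\ref{T1}; for $p=2$ it lies between $h^{-3/2}$ and $h^{-2}$. We also leave undecided the order of $C_I$ when (i) fails and either $p\ge3$ or every subdomain in general position carries some nonzero tensile self-stress.

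\section{Constructions in three dimensions}

No assumption on curvature is made in this section. A map is \emph{short} if it is $1$-Lipschitz. A locally short map is short on every convex subset of its domain. We call $S$ \emph{slack} if there is a locally short map $F$ from an open set $N\supset\bar S$ of $\R^3$ to $\R^3$ that is the identity near $\partial S$ but not on all of $S$.

Write $F=\id+V$ and let $\Delta$ denote the increment along a segment in $N$. Shortness means
\begin{equation}\label{mono}
\Delta V\cdot\Delta x\le-\tfrac12|\Delta V|^2 .
\end{equation}
For an invertible matrix $L$, a small multiple of $L^{-T}V(L^{-1}\,\cdot)$ also satisfies (\ref{mono}). So affine images of slack surfaces are slack.

A \emph{polyhedron} is a finite union of compact convex polytopes. A continuous map on it is a \emph{piecewise isometry} if the polytopes can be chosen so that it agrees with a Euclidean isometry on each. A \emph{folding} of $S$ is a piecewise isometry of a polyhedral neighborhood of $\bar S$ that is the identity near $\partial S$ but not on all of $S$.

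We use two extension theorems. By Kirszbraun's theorem, a short map from a subset of $\R^3$ to $\R^3$ has a short extension to $\R^3$. By Brehm's theorem \cite{B}, if the subset is finite, the extension can be taken to be a piecewise isometry on any given cube.

\begin{lemma}\label{L:avg}
If $S$ is slack, then $N$ and $F$ can be chosen with the following property. Whenever $[x,y]\subset N$ and $|F(x)-F(y)|=|x-y|>0$, the map $F$ is a translation near $(x+y)/2$.
\end{lemma}

\begin{proof}
Consider the affine maps $Tx=x+Bx+a$ with $|B|^2+|a|^2<\delta^2$, where $|B|$ is the Frobenius norm. Let $\langle\cdot\rangle$ be the average over this ball of parameters. Fix an open set $N'$ with $\bar S\subset N'\Subset N$, and for small $\delta$ define on it
\[
V'(x)=\big\langle(I+B)^TV(Tx)\big\rangle,\qquad F'=\id+\tfrac18V' .
\]
Then $F'$ is the identity near $\partial S$ but not on $S$. For $[x,y]\subset N'$ put $m=\langle|V(Tx)-V(Ty)|^2\rangle$. By (\ref{mono}) we have $\Delta V'\cdot\Delta x\le-m/2$, and also $|\Delta V'|^2\le4m$. Hence
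\[
|\Delta F'|^2\le|\Delta x|^2-m/16 .
\]
So $F'$ is locally short, and $|\Delta F'|=|\Delta x|$ forces $V(Tx)=V(Ty)$ for all $T$.

Suppose this happens with $x\ne y$. The pairs $(Tx,Ty)$ fill an open subset of $\R^6$. Its projections are the balls about $x$ and $y$ of radii $\varrho(x)$ and $\varrho(y)$, where $\varrho(x)=\delta\sqrt{1+|x|^2}$. Therefore $V$ equals one constant on both balls. By (\ref{mono}), $V$ is constant on a segment if it takes equal values at the ends. So $V$ is constant on the ball about $z=(x+y)/2$ of radius $(\varrho(x)+\varrho(y))/2$. This radius exceeds $\varrho(z)$, since $\varrho$ is strictly convex. Thus $V'$ is constant near $z$.
\end{proof}

\begin{lemma}\label{L:fold}
Let $S$ be slack. There are $r>0$ and $x_0\in S$ such that for every $\varepsilon>0$ there is a folding $\Phi$ with the following properties. It is defined on the $r$-neighborhood of $S$, it is the identity on the $r$-neighborhood of $\partial S$, it has no fixed point in $B_r(x_0)$, and $|\Phi-\id|\le\varepsilon$.
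\end{lemma}

\begin{proof}
Take $F$ from Lemma~\ref{L:avg}. Choose $r$ and $x_0$ so that $N$ contains the closed $10r$-neighborhood of $S$, $F=\id$ on the $10r$-neighborhood of $\partial S$, and $F$ has no fixed point in $\bar B_r(x_0)$. All these properties pass to $\id+\lambda(F-\id)$ for $0<\lambda<1$. It therefore suffices to approximate $F$ uniformly, on the closed $r$-neighborhood $E$ of $S$, by piecewise isometries that fix the $r$-neighborhood of $\partial S$.

\medskip
\textbf{Step 1. The induction hypothesis.} Let $\mathcal C$ be the compact set of pairs $(x,y)$ such that $|x-y|\ge r$ and $x,y\in\bar B_{3r}(z)$ for some $z\in E$. The midpoints of the pairs in $\mathcal C$ whose distance is preserved by $F$ form a compact set. Cover this set, and the closed $r$-neighborhood of $\partial S$, by the interiors of finitely many closed cubes on each of which $F$ is a translation. Let $P_0$ be the union of these cubes.

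Call $(G,P)$ \emph{admissible} if $G\colon N\to\R^3$ is locally short, equals $F$ on $P_0$, is a piecewise isometry on the polyhedron $P\supset P_0$, and satisfies, for some $m>0$,
\begin{equation}\label{margin}
|G(x)-G(y)|\le|x-y|-m\qquad\text{if }(x,y)\in\mathcal C\text{ and }\tfrac{x+y}2\notin\operatorname{int}P_0 .
\end{equation}
By compactness, $(F,P_0)$ is admissible.

\medskip
\textbf{Step 2. Adding a cube.} \emph{Let $(G,P)$ be admissible and let $Q$ be a cube of side $r$ with center $z\in E$. Then there are admissible pairs $(G',P\cup Q)$ with $G'$ arbitrarily close to $G$.}

Let $Q'$ be the concentric cube of side $6r$, and let $\delta<\min(r,m/8)$. Choose a finite $\delta$-dense set $Y\subset Q'$ that contains the vertices of the pieces of $P\cap Q'$. Let $\Psi$ be a Brehm extension of $G|_Y$ to $Q'$. Then $|\Psi-G|\le2\delta$ on $Q'$. A short map that agrees with an isometry at the vertices of a convex polytope agrees with it on the polytope. Hence $\Psi=G$ on $P\cap Q'$.

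Inside $\bar B_{3r}(z)$, put $G'=\Psi$ on $\bar B_r(z)\cup P\cup Y$, and $G'=G$ outside $B_{2r}(z)$. We claim that this partial map is short. Only pairs with $|x-z|\le r$ and $2r\le|y-z|\le3r$ need to be checked. If the midpoint lies in $P_0$, then $\Psi=G$ there and the triangle inequality applies. Otherwise (\ref{margin}) gives $|\Psi(x)-G(y)|\le|x-y|-m+2\delta$.

Extend $G'$ to $\bar B_{3r}(z)$ by Kirszbraun's theorem, and by $G$ to the rest of $N$. The result is locally short. It equals $G$ on $P\cup Y$, so $|G'-G|\le2\delta$, and (\ref{margin}) holds with $m/2$. This proves Step~2.

Finitely many such cubes cover $E$, and the lemma follows.
\end{proof}

On a shallow surface the folds can be made gentle. The proof uses the classical fact that half the difference of two isometric maps is an infinitesimal isometry of their mean. Put $A_\theta=\diag(1,1,\theta)$.

\begin{lemma}\label{L:flat}
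Let $\Sigma$ be a slack graph of bounded slope over the horizontal plane, and let $\Sigma_\theta\to\Sigma$ in $C^1$ as $\theta\to0$. For small $\theta$ the surface $A_\theta\Sigma_\theta$ has a folding such that $|QX-X|\le C\theta|X|$ for the linear part $Q$ of every piece and every tangent vector $X$ of $A_\theta\Sigma_\theta$.
\end{lemma}

\begin{proof}
Take $\Phi$ from Lemma~\ref{L:fold} for $\Sigma$, with $\varepsilon=r/100$. For a small skew matrix $B$ put
\[
v=\tfrac12(\Phi-\id),\qquad m=\tfrac12(\Phi+\id)+Bv,\qquad\text{so that}\quad 4\Delta m\cdot\Delta v=|\Delta\Phi|^2-|\Delta x|^2 .
\]
On a piece where $\nabla\Phi=Q$, the kernel of $\nabla m$ is the $(-1)$-eigenspace of the orthogonal matrix $(I-B)^{-1}(I+B)Q$. For generic $B$, all these kernels have dimension at most one. Since $\id=m-(I+B)v$, the matrix $\nabla v$ is injective on them. Conjugating $\Phi$ and $B$ by a small rotation, and halving $r$, we may assume that $\nabla v\,\xi$ is not horizontal whenever $\nabla m\,\xi=0$ and $\xi\ne0$.

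Let $D_\theta=\diag(\theta^2,\theta^2,1)$ and $E_\theta^\pm=m\pm D_\theta v$. As $A_\theta^2D_\theta=\theta^2I$, we have
\begin{equation}\label{boost}
|A_\theta\Delta E_\theta^+|^2-|A_\theta\Delta E_\theta^-|^2=\theta^2\big(|\Delta\Phi|^2-|\Delta x|^2\big).
\end{equation}
Also $|E_\theta^--\id|\le\varepsilon$. Suppose two points in the $r/2$-neighborhood of $\Sigma$ have the same image under $E^-_\theta$. They are $2\varepsilon$-close, so the right side of (\ref{boost}) is nonpositive. Then $\Delta E^+_\theta=0$, hence $\Delta m=\Delta v=0$, and the points coincide. By Brouwer's theorem the image of this neighborhood contains the $r/4$-neighborhood of $\Sigma$. Consequently
\[
\Phi_\theta=A_\theta E_\theta^+\circ(A_\theta E_\theta^-)^{-1}
\]
is defined near $A_\theta\bar\Sigma_\theta$, and it is a piecewise isometry by (\ref{boost}). Its fixed points correspond to the zeros of $v$, so it is a folding.

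On each piece $\nabla E_0^-$ is invertible. Indeed, if $\nabla m\,\xi=D_0\nabla v\,\xi$, then scalar multiplication by $\nabla v\,\xi$ shows that $\nabla v\,\xi$ is horizontal. Thus $\nabla m\,\xi=0$, and so $\xi=0$. The asserted bound now follows from
\[
\nabla\Phi_\theta-I=2A_\theta D_\theta\,\nabla v\,(\nabla E_\theta^-)^{-1}A_\theta^{-1},
\]
because $|A_\theta D_\theta|\le C\theta$, and $|A_\theta^{-1}X|\le C|X|$ for tangent $X$.
\end{proof}

\begin{lemma}\label{L:ridge}
If $S$ has a folding $\Phi$, then (\ref{lower}) holds for $1<p<3$. Suppose in addition that $|QX-X|\le\eta|X|$ for all linear parts $Q$ and all tangent vectors $X$, with $\eta$ below an absolute constant. Then the same lower bound holds for $C_I^{C_0\eta}(h)$, where $C_0$ is absolute. The displacements used vanish near the edge, so both bounds pass to any surface containing $S$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The creases.} Triangulate so that $\Phi$ is an isometry on each tetrahedron. By Sard's theorem, after conjugating $\Phi$ by a small translation, $M$ misses the vertices and is transversal to the edges and triangles. Consider the triangles meeting $\bar S$ across which the isometry changes. It changes by the reflection in the plane of the triangle, and these triangles miss $\partial S$.

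They cut out on $S$ finitely many smooth compact arcs and closed curves, the \emph{creases}. Creases meet only at endpoints, which form a finite set $Z$. Since the edges are transversal to $S$, creases with a common endpoint leave it in different directions.

Let $y=\Phi|_S$. Off the creases let $R(x)\in SO(3)$ be the rotation that agrees with $dy$ on $T_xS$. It is smooth up to each side of a crease. Along a crease with arclength $s$, unit tangent $T(s)$ and unit conormal $N(s)$, the one-sided limits satisfy $R_+T=R_-T$ and $R_+\ne R_-$. Thus
\[
R_+(s)=R_-(s)\operatorname{Rot}(T(s),\vartheta(s)),
\]
where $\operatorname{Rot}(T,\vartheta)$ is the rotation about $T$ by $\vartheta$, and $\vartheta$ is smooth with values in $(0,2\pi)$. Under the additional hypothesis $|R-I|\le C\eta$. In that case, reversing $T$ if necessary, we also have $\vartheta\le C\eta$.

\medskip
\textbf{Step 2. The profile.} \emph{There is a Lipschitz function $\alpha(s,\xi)$, $|\xi|\le1$, with}
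\begin{equation}\label{profile}
\alpha(s,-1)=0,\quad\alpha(s,1)=\vartheta,\quad|\alpha|\le2\vartheta,\quad\int_{-1}^1e^{i\alpha}\,d\xi=1+e^{i\vartheta}.
\end{equation}
Put $\beta=\min(\vartheta,\pi)$ and $\alpha=\vartheta/2+\psi$. Here $\psi$ is odd and piecewise linear in $\xi$, with values $0,0,\beta,\beta,\vartheta/2$ at the points $0,\lambda,\lambda+\delta,1-\delta,1$. The integral condition reads $\int_0^1\cos\psi\,d\xi=\cos(\vartheta/2)$. This has the form
\[
\lambda+(1-\lambda)\cos\beta+\delta k(\vartheta)=\cos(\vartheta/2)
\]
with a bounded Lipschitz function $k$. Since $\cos\beta<\cos(\vartheta/2)<1$, for a small fixed $\delta$ it has a Lipschitz solution $\lambda(s)\in(0,1-2\delta)$.

\medskip
\textbf{Step 3. The deformation.} Define
\[
\tilde R(s,\xi)=R_-\operatorname{Rot}(T,\alpha),\qquad J=\tilde R-R_{\operatorname{sign}\xi},\qquad H(s,\xi)=\int_{-1}^\xi J(s,\xi')N(s)\,d\xi' .
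\]
The function $H$ is Lipschitz, and $H(s,\pm1)=0$ by (\ref{profile}). Let $d(s)$ be the arclength distance to the nearer endpoint, with $d=1$ on a closed crease. Put
\[
\ell(s)=\kappa\min\big(d(s),\sqrt{h\,d(s)}\big).
\]
Let $\nu$ be the geodesic coordinate in the direction $N$. For a small fixed $\kappa$, the strips $|\nu|<\ell(s)$ are embedded, disjoint and away from $\partial S$. On the strip of an arc, $d$ is comparable with $\dist(\cdot,Z)$. On each strip set
\[
y_h=y+\ell(s)H(s,\nu/\ell),\qquad b=Rn+J(s,\nu/\ell)\,n(s,0),
\]
and elsewhere set $y_h=y$ and $b=Rn$. The jumps of the two terms of $b$ at $\nu=0$ cancel. Differentiating on a strip, we find
\begin{equation}\label{ridge}
|\partial_sy_h-\tilde RT|+|\partial_\nu y_h-\tilde RN|+|b-\tilde Rn|\le C(\ell+|\ell'|),\qquad|\nabla b|\le C/\ell ,
\end{equation}
with $C$ independent of $\kappa$. For a fixed $\Lambda\ge1$ let $\zeta=\min(1,\dist(\cdot,Z)/(\Lambda h))$, and define the Lipschitz displacement
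\[
u(x+tn)=y_h(x)-x+t\zeta(x)\big(b(x)-n(x)\big).
\]
It vanishes near the edge.

\medskip
\textbf{Step 4. The estimates.} We have $\ell+|\ell'|\le C\kappa$ and
\begin{equation}\label{core}
h|\nabla(\zeta(b-n))|\le C\big(h+\kappa^{-1}\Lambda^{-1/2}\big).
\end{equation}
In particular $\nabla u$ is bounded, which is all we use within distance $Ch$ of $Z$. Elsewhere, $\dist(I+\nabla u,SO(3))$ is at most $Ch$ off the strips. On the strips, (\ref{ridge}) bounds it by $C(\ell+|\ell'|+h/\ell)\le C\sqrt{h/d}$. Hence, for $p<3$,
\[
\frac1h\int_{\Omega^h}\dist^p(I+\nabla u,SO(3))\le C\Big(h^2+h^p+\int_0^C\Big(\frac hs\Big)^{p/2}\sqrt{hs}\,ds\Big)\le Ch^{(p+1)/2}.
\]
On the other hand $y-\id$ is not constant, so $|R-I|\ge c$ on a fixed disc away from the creases. Thus $\int_{\Omega^h}|\nabla u|^p\ge ch$, and (\ref{lower}) follows.

Under the additional hypothesis, $R-I$ and $\tilde R-I$ are bounded by an absolute multiple of $\eta$. Choose first $\kappa$ small and then $\Lambda$ large. Then (\ref{ridge}) and (\ref{core}) give $\|\nabla u\|_\infty\le C_0\eta$ for small $h$.
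\end{proof}

\section{Constructions and inequalities in two dimensions}

The next lemma detects slackness from data on the surface. Its condition on $\rho$ is of the same kind as H\"ormander's pseudoconvexity.

\begin{lemma}\label{L:crit}
Let $S$ be hyperbolic. Let $\rho\in C^\infty(\bar S)$ be negative on $\partial S$ and positive somewhere, and let $w$ be a smooth tangent field supported in $\{\rho>0\}$. Suppose that every asymptotic $X\ne0$ based in $\{\rho\ge0\}$ satisfies $\gamma(w)(X,X)\le0$ and at least one of
\begin{equation}\label{alt}
\gamma(w)(X,X)<0,\qquad X\rho\ne0,\qquad\nabla^2\rho(X,X)>0 .
\end{equation}
Then $S$ is slack, and $\{\rho>0\}$ carries no nonzero tensile self-stress.
\end{lemma}

\begin{proof}
Consider the compact set of unit asymptotic vectors over $\{\rho\ge0\}$ with $\gamma(w)(X,X)=0$. Replacing $\rho$ by $e^{\lambda\rho}-1$ with $\lambda$ large, we may assume that $\nabla^2\rho(X,X)>0$ on this set. Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,0]$ and $\phi'>0$ on $(0,\infty)$. By compactness there is $\Lambda>0$ such that
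\[
\phi'(\rho)\nabla^2\rho(X,X)-\Lambda\gamma(w)(X,X)>0
\]
for all asymptotic $X\neq0$ over $\supp w$. Let $\psi$ diagonalize $\gamma(w)$ and let $\mu$ diagonalize $\nabla^2\rho$. In a tubular neighborhood of $\bar S$ put
\[
\tilde\rho(x+tn)=\rho(x)+t\mu(x)+Lt^2,\qquad V=\Lambda\,\mathcal K(w+\psi n)-\nabla(\phi\circ\tilde\rho).
\]
On $S$, the Euclidean Hessian of $\tilde\rho$ has tangential block $\nabla^2\rho+\mu\Pi$ and normal entry $2L$. Its mixed entries do not depend on $L$. By (\ref{KL}),
\[
-e(V)\ge\phi'(\rho)\nabla^2\tilde\rho-\Lambda\gamma(w+\psi n)\qquad\text{on }S .
\]
For large $L$ the right side is positive definite on $\supp w$, and $\nabla^2\tilde\rho$ is positive definite on the closure of $\{\rho\ge0\}\setminus\supp w$.

So every point of $\bar S$ has a neighborhood in $\R^3$ on which either $e(V)\le-cI$, or $-V$ is the gradient of a smooth convex function, or $V=0$. In all three cases $|\nabla V\xi|^2\le-C\,\xi\cdot\nabla V\xi$ for $\xi\in\R^3$. By compactness, one constant $C$ serves near $\bar S$. Then $\id+V/C$ is locally short and is the identity near $\partial S$. It is not the identity on $S$, because $\gamma(V|_S)$ is negative definite on $\{\rho>0\}$.

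The same construction with $\rho-\delta$ in place of $\rho$ gives a test field, compactly supported in $\{\rho>0\}$, whose strain is negative definite on $\{\rho>\delta\}$ and zero elsewhere. A tensile self-stress therefore vanishes on $\{\rho>\delta\}$ for every small $\delta$.
\end{proof}

We now give the basic example. For $0<\epsilon\le1/4$, the map
\[
(x,y)=\Theta(s,t)=(s-\epsilon\sin t,\ t-\epsilon\sin s)
\]
is a diffeomorphism of the plane with Jacobian $J=1-\epsilon^2\cos s\cos t$. Define
\begin{equation}\label{example}
f(x,y)=xy+\psi_\epsilon(x,y),\qquad\psi_\epsilon=-2\epsilon(\cos s+\cos t)-2\epsilon^2\sin s\sin t .
\end{equation}
Then $\|\psi_\epsilon\|_{C^2(\R^2)}\le C\epsilon$. Differentiation gives $\nabla f=(t+\epsilon\sin s,\ s+\epsilon\sin t)$, so the Hessian of $f$ is the quadratic form $2J\,ds\,dt$. Thus $\det\nabla^2f=-1$, and $(s,t)$ are global asymptotic coordinates on the graph $r=(\Theta,f\circ\Theta)$. From the horizontal part of $\partial_s^2r$ we read off
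\begin{equation}\label{chris}
\Gamma_{11}^2=\epsilon J^{-1}\sin s .
\end{equation}
Everything is symmetric in $s$ and $t$. Let $L=16/\epsilon^2$, and let $\Sigma^\epsilon$ be the part of the graph where $|s|,|t|<L+2$.

\begin{lemma}\label{L:ex}
The surface $\Sigma^\epsilon$ is slack and satisfies the hypothesis of Theorem~\ref{T1}.
\end{lemma}

\begin{proof}
\textbf{Step 1. The field.} The following displacement straightens the asymptotic lines:
\[
V_0=\big(k(s)+\epsilon\sin t,\ k(t)+\epsilon\sin s,\ 0\big),\qquad k(s)=\frac{\epsilon^2}4(s+\sin2s).
\]
As $\partial_s\Theta=(1,-\epsilon\cos s)$, we have
\[
\partial_sV_0\cdot\partial_sr=-\frac{\epsilon^2}4,\qquad\Big|V_0\cdot\partial_sr-\frac{\epsilon^2}4(s-\epsilon t\cos s)\Big|<1 .
\]
So $V_0\cdot\partial_sr$ has the sign of $s$ when $L/2\le|s|\le L$ and $|t|\le L$. In words, the lines get shorter while their ends move apart.

Let $\chi$ be smooth, even, nonincreasing in $|s|$, equal to $1$ for $|s|\le L/2$, positive for $|s|<L$ and zero otherwise. Let $w$ be the tangential part of $\chi(s)\chi(t)V_0$. Then
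\[
\gamma_{11}(w)=-\frac{\epsilon^2}4\chi(s)\chi(t)+\chi'(s)\chi(t)\,V_0\cdot\partial_sr .
\]
Hence $\gamma_{11}(w)$, and likewise $\gamma_{22}(w)$, is negative on $Q=(-L,L)^2$ and zero elsewhere.

\medskip
\textbf{Step 2. The function $\rho$.} With $\kappa=(L+4)^{-2}$ put
\[
a_\pm=\pm t+\kappa(s\mp\pi/2)^2,\qquad b_\pm=\pm s+\kappa(t\mp\pi/2)^2 .
\]
The quadratic terms lie in $[0,1]$ on $\bar\Sigma^\epsilon$. Let $\beta$ be smooth and zero on $(-\infty,L-1]$, with $\beta'>0$ on $(L-1,\infty)$, $\beta(L+1)=1$ and $\beta(L+2)=4$. Set
\[
\rho=3-\beta(a_+)-\beta(a_-)-\beta(b_+)-\beta(b_-).
\]
At any point, at most one of $\beta(a_\pm)$ and at most one of $\beta(b_\pm)$ is nonzero. So $\rho\ge1$ on $\bar Q$ and $\rho\le-1$ on $\partial\Sigma^\epsilon$.

We check (\ref{alt}) outside $Q$ for $X=\partial_sr$; the other direction is symmetric. If $\beta(b_\pm)>0$, then $\pm s>L-2$. The $s$-derivatives of all nonzero terms then have the same sign, so $\partial_s\rho\ne0$. If $\beta(b_+)=\beta(b_-)=0$, then $|s|<L$, and so $\pm t\ge L$ for one choice of sign. In this case $\partial_s\rho$ vanishes only at $s=\pm\pi/2$. There (\ref{gii}) and (\ref{chris}) give
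\[
\nabla^2\rho(X,X)=\beta'(a_\pm)(\epsilon-2\kappa)>0 .
\]
Lemma~\ref{L:crit} applies. At the points just found, $\partial_t\rho$, $\partial_s^2\rho$ and $\Gamma_{11}^2$ are nonzero. Hence each component of $\{\rho>0\}$ has smooth boundary and is in general position.
\end{proof}

The last lemma is a one-sided Korn--Poincar\'e inequality. It is an $L^p$ form of the argument of Chen and Yao \cite{CY2}. Assume (H), and fix a smooth domain $S^*\Supset S$ that is still hyperbolic and satisfies (H). Let $X_1,X_2$ be the asymptotic fields normalized by $X_i\tau=1$. Write $w_i=V\cdot X_i$ and $\gamma_{ij}=\gamma(V)(X_i,X_j)$. As in (\ref{gii}), there are smooth $b_{ij}$ with
\begin{equation}\label{system}
X_iw_i=\gamma_{ii}+b_{i1}w_1+b_{i2}w_2 .
\end{equation}
Let $\|\cdot\|_{-1,p}$ be the norm dual to that of $W^{1,q}(S^*)$.

\begin{lemma}\label{L:one}
Every $V=w+\psi n\in W_0^{1,p}(S,\R^3)$, extended by zero, satisfies
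\[
\|w\|_p+\|V\|_{-1,p}\le C\mathcal N,\qquad\mathcal N=\|\gamma(V)^+\|_p+\|\gamma(V)\|_1 .
\]
\end{lemma}

\begin{proof}
We may take $V\in C_c^\infty(S)$. By (\ref{system}), $X_i|w_i|\le|\gamma_{ii}|+C|w|$. Multiply by $e^{-\lambda\tau}$, integrate by parts and sum over $i$. For large $\lambda$ this gives $\|w\|_1\le C\mathcal N$, and hence $\|X_iw_i\|_1\le C\mathcal N$.

Since $X_1\tau=1$, every trajectory of $X_1$ leaves $\bar S$ in both directions. So $\bar S$ is covered by finitely many compact flow boxes in $S^*$, with coordinates $(s,z)$ in which $X_1=\partial_s$, whose two ends lie outside $\bar S$. The curves $z=\mathrm{const}$ are uniformly transversal to $X_2$. The trace inequality along $X_2$ therefore gives, for every $z$,
\[
\int|w_2|\,ds\le C(\|w_2\|_1+\|X_2w_2\|_1)\le C\mathcal N .
\]
With a smooth positive integrating factor $\mu$, equation (\ref{system}) becomes $\partial_s(\mu w_1)=\mu(\gamma_{11}+b_{12}w_2)$. The left side integrates to zero, and $\gamma_{11}\le C\gamma^+$. Consequently
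\[
\sup_s|w_1|+\int|\gamma_{11}|\,ds\le C\int\gamma^+ds+C\mathcal N .
\]
Taking $L^p$ norms in $z$ yields $\|w_1\|_p\le C\mathcal N$. For $\varphi\in W^{1,q}(S^*)$, the function $\sup_s|\varphi|$ has $L^q$ norm in $z$ at most $C\|\varphi\|_{W^{1,q}}$. So we also get $\int|\gamma_{11}\varphi|\le C\mathcal N\|\varphi\|_{W^{1,q}}$. The same holds for the second family.

The form $\gamma^+I-\gamma$ is positive semidefinite, so $|\gamma_{12}|\le C(|\gamma_{11}|+|\gamma_{22}|+\gamma^+)$. Thus $\|\gamma_{12}\|_{-1,p}\le C\mathcal N$. Finally,
\[
2\psi\,\Pi(X_1,X_2)=2\gamma_{12}-X_1w_2-X_2w_1+O(|w|),
\]
and $\Pi(X_1,X_2)$ does not vanish. This bounds $\|\psi\|_{-1,p}$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemmas~\ref{L:fold} and~\ref{L:ridge}, it suffices to show that $D$ is slack.

\medskip
\textbf{Step 1. The tangency points.} At a point where an asymptotic line is tangent to $\partial D$, choose asymptotic coordinates in which
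\[
D=\{x_2<\phi(x_1)\},\qquad\phi(0)=\phi'(0)=0 .
\]
General position means that $\phi''(0)\ne0$ and $\Gamma_{11}^2(0)\ne0$. In particular there are finitely many such points.

We claim that these two numbers are not both negative. Suppose they are. Take $\delta$ small, and $\delta'<\delta$ so small that the cap $\{-\delta'\le x_2<\phi(x_1)\}$ lies in $|x_1|<\delta$. On $[-\delta,\delta]\times[-\delta',0]$ solve by Picard iteration
\[
\partial_1a+\Gamma_{11}^1a+\Gamma_{22}^1b=0,\quad\partial_2b+\Gamma_{11}^2a+\Gamma_{22}^2b=0,\qquad a|_{x_1=0}=1,\quad b|_{x_2=-\delta'}=0 .
\]
Then $a=1+O(\delta)>0$, and the second equation gives $b\ge0$. Extend $a$ and $b$ by zero from the cap to $D$. The identity $\partial_1(a\,\partial_1r)+\partial_2(b\,\partial_2r)=0$ holds weakly across $x_2=-\delta'$, because $b$ vanishes there. So $(a\,\partial_1r\otimes\partial_1r+b\,\partial_2r\otimes\partial_2r)\,dx_1dx_2$ is a nonzero tensile self-stress on $D$, contrary to the hypothesis.

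Hence at each tangency point there is $m>0$ with
\begin{equation}\label{sign}
m\phi''(0)+\Gamma_{11}^2(0)>0 .
\end{equation}

\textbf{Step 2. A barrier.} Let $\rho$ be a smooth defining function of $D$, positive inside and equal to $\phi(x_1)-x_2$ near each tangency point. Choose smooth positive weights $m_1,m_2$, one for each asymptotic family. At a tangency point, let the weight of the tangent family be the number $m$ from (\ref{sign}), and let the other weight be $1$. Define a tangent field $\hat w$ by
\[
\hat w\cdot X=-m_ie^{\lambda\rho}X\rho\qquad\text{for $X$ in the $i$th family.}
\]
On $\partial D$, the value $\gamma(\hat w)(X,X)$ is the sum of $-\lambda m_i(X\rho)^2$ and a term independent of $\lambda$. By (\ref{gii}) and (\ref{sign}), the latter is negative when $X\ne0$ and $X\rho=0$. For large $\lambda$, therefore, $\gamma(\hat w)(X,X)<0$ for all asymptotic $X\ne0$ over $\partial D$.

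\medskip
\textbf{Step 3. Duality.} Let $\mathcal A$ be the compact set of unit asymptotic vectors over $\bar D$. We claim that there is a smooth tangent field $w'$, compactly supported in $D$, such that $w=\hat w+w'$ satisfies $\gamma(w)(X,X)<0$ on $\mathcal A$.

Otherwise an affine subspace of $C(\mathcal A)$ misses the open cone of negative functions. The Hahn--Banach theorem then gives a nonzero measure $\mu\ge0$ on $\mathcal A$ with
\[
\int\gamma(\hat w+w')(X,X)\,d\mu\ge0\qquad\text{for all }w' .
\]
This forces $\int\gamma(w')(X,X)\,d\mu=0$. Normal displacements do not contribute to $\gamma(X,X)$. So the projection of $X\otimes X\,\mu$ to the surface is a tensile self-stress on $D$, and it must vanish there. Thus $\mu$ lives over $\partial D$, and Step~2 gives $\int\gamma(\hat w)(X,X)\,d\mu<0$. This contradiction proves the claim.

\medskip
\textbf{Step 4. Cutting off.} Take $\delta$ so small that the collar $U=\{0\le\rho\le4\delta\}$ has three properties. First, $w=\hat w$ on $U$. Second, an asymptotic derivative of $\rho$ vanishes in $U$ only on the segments $x_1=0$ of the tangency charts. Third, $m\phi''(0)+\Gamma_{11}^2>0$ on those segments.

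In each tangency chart replace $\phi$ by $\phi\circ\chi_0$. Here $\chi_0$ is an increasing diffeomorphism that is the identity outside a tiny interval about $0$ and satisfies $\chi_0(0)=0$ and $\chi_0'(0)^2=m$. This produces a function $\rho_1$ on $U$ with $|\rho_1-\rho|<\delta/2$. For asymptotic $X\neq0$, the derivative $X\rho_1$ has the sign of $X\rho$, and $\nabla^2\rho_1(X,X)>0$ where that derivative vanishes. Extend $\rho_1$ smoothly to $\bar D$ with $\rho_1>3\delta$ off $U$.

Let $\chi$ be smooth and nondecreasing, zero exactly on $(-\infty,2\delta]$, and equal to $1$ on $[3\delta,\infty)$. Since $(X\rho_1)(w\cdot X)\le0$ on $U$, we have
\[
\gamma(\chi(\rho_1)w)(X,X)\le\chi(\rho_1)\,\gamma(w)(X,X)
\]
for asymptotic $X$. Lemma~\ref{L:crit}, applied on $D$ to $\rho_1-\delta$ and $\chi(\rho_1)w$, shows that $D$ is slack.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Near a point of the prescribed disc, write $S$ as a graph $z=k(\xi)$ over its tangent plane. There is an invertible linear map $(x,y)=B\xi$ with $k(\xi)=xy+O(|\xi|^3)$. Fix a small $\epsilon$. Let $\zeta\in C_c^\infty(\R^2)$ equal $1$ near the projection of $\bar\Sigma^\epsilon$, with $C^2$ norm bounded independently of $\epsilon$. For small $\theta$, define $S'$ by replacing $k$ with
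\[
k(\xi)+\theta^2(\zeta\psi_\epsilon)(B\xi/\theta).
\]
The perturbation has $C^2$ norm at most $C\epsilon$, and its support shrinks to a point as $\theta\to0$.

After dilation by $1/\theta$, a piece of $S'$ has the form $A_\theta\Sigma_\theta$, where $\Sigma_\theta$ converges in $C^1$ to the graph of $f\circ B$ corresponding to $\Sigma^\epsilon$. That graph is slack by Lemma~\ref{L:ex} and affine invariance. For small $\theta$, Lemmas~\ref{L:flat} and~\ref{L:ridge} give (\ref{lowereta}).

A folding of this piece is also a folding of its image under any embedding that is uniformly close to the inclusion. Lemma~\ref{L:ridge} now gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $\epsilon=1/4$ in (\ref{example}). The map $\Theta$ is the sum of a plane curve depending on $s$ and a plane curve depending on $t$. Let $a$ and $b$ be their arclength parameters, and let $\omega_0\in(0,\pi)$ be the angle between their tangents. Then
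\[
|d\Theta|^2=da^2+2\cos\omega_0\,da\,db+db^2,\qquad\partial_a\partial_b\omega_0=0,\qquad\nabla^2f=2\sin\omega_0\,da\,db .
\]
On a rectangle slightly larger than that of $\Sigma^\epsilon$, solve the Goursat problem $\partial_a\partial_b\omega=\theta^2\sin\omega$ with $\omega=\omega_0$ on the axes. The solution is smooth in $(\theta,a,b)$. For small $\theta$, the forms
\[
da^2+2\cos\omega\,da\,db+db^2\qquad\text{and}\qquad2\theta\sin\omega\,da\,db
\]
satisfy the Gauss--Codazzi equations. By Bonnet's theorem they are the fundamental forms of a surface $r_\theta$ of curvature $-\theta^2$. Normalize $r_\theta$ to agree with $(\Theta,0)$ to first order at the origin. Then it depends smoothly on $\theta$, and $r_0=(\Theta,0)$.

The covariant Hessian of the third component of $r_\theta$ is $2\theta(n\cdot e_3)\sin\omega\,da\,db$. Differentiating at $\theta=0$, we see that $A_\theta^{-1}r_\theta$ converges in $C^1$ to a vertical translate of $\Sigma^\epsilon$. For small $\theta$ the surface $r_\theta$ is embedded, and Lemmas~\ref{L:flat} and~\ref{L:ridge} apply to it. So its dilate $S_1=\theta r_\theta$ has curvature $-1$ and satisfies (\ref{lowereta}). It also satisfies (H), with $\tau=a+b$.

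Develop the first form into the hyperbolic plane of curvature $-\theta^2$. In normal coordinates the developing map tends to $\Theta$ in $C^1$, so it is an embedding for small $\theta$. Hence $S_1$ is isometric to a domain of diameter $O(\theta)$ in the hyperbolic plane, and so to a piece $S_0$ of the pseudosphere.

Write the pseudosphere as $r=(R(z)\cos\varphi,R(z)\sin\varphi,z)$ with $R''>0$. It satisfies (H) with $\tau=z$. The identity $\partial_z^2r+(R''/R)\,\partial_\varphi^2r=0$ shows that
\[
\big(\partial_zr\otimes\partial_zr+(R''/R)\,\partial_\varphi r\otimes\partial_\varphi r\big)\,dz\,d\varphi
\]
is a smooth uniformly tensile self-stress on $\bar S_0$. The remaining assertions follow from Theorem~\ref{T4}, which we prove next.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
\textbf{Step 1. Reduction to the mid-surface.} We treat the two estimates together. Put
\[
\mathcal E=h^{-1/p}\|\dist(I+\nabla u,SO(3))\|_p\qquad\text{or}\qquad\mathcal E=h^{-1/p}\|e(u)\|_p ,
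\]
and assume (i) in the first case. Extend $g_i^h$ to a neighborhood of $\bar S^*$ with bounds of the same form, and extend $u$ by zero.

We localize as in \cite{FJM2}. Cover $S^*$ by discs of radius $h$ with bounded overlap, and take a subordinate partition of unity $\chi_j$ with $|\nabla\chi_j|\le C/h$. After rescaling, the cells over these discs are uniformly Lipschitz domains. By the $L^p$ rigidity estimate \cite{FJM1,CS,CZ}, on each cell there is $R_j\in SO(3)$ with
\[
\|I+\nabla u-R_j\|_p\le C\|\dist(I+\nabla u,SO(3))\|_p .
\]
We take $R_j=I$ where $u=0$, and set $A=\sum\chi_j(R_j-I)$. Then $A+A^T\le0$. In the linear case we use Korn's inequality on the cells instead, and $A$ is skew. In both cases $A$ has compact support in $S^*$. Since $\sum\nabla\chi_j=0$,
\begin{equation}\label{A}
h^{-1/p}\|\nabla u-A\|_p+h\|\nabla A\|_{L^p(S^*)}\le C\mathcal E ,
\end{equation}
where the first norm is over the thin domain around $S^*$.

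Let $V(x)=w+\psi n$ be the mean of $u(x+tn)$ over $|t|<h$. Then $XV-AX$ is the mean of $(\nabla u-A)(X+tXn)$, so
\begin{equation}\label{dV}
\|dV-A|_{TM}\|_{L^p(S^*)}\le C\mathcal E .
\end{equation}
In the linear case this gives $\|\gamma(V)\|_p\le C\mathcal E$. In the nonlinear case it gives $\|\gamma^+\|_p\le C\mathcal E$, and (i) yields
\[
c\int_S|\gamma^+I-\gamma|\le\int_S\sigma:(\gamma^+I-\gamma)=\int_S\gamma^+\operatorname{tr}\sigma\le C\mathcal E .
\]
In both cases Lemma~\ref{L:one} implies
\begin{equation}\label{weak}
\|w\|_p+\|V\|_{-1,p}\le C\mathcal E .
\end{equation}

\textbf{Step 2. Interpolation.} Let $v$ be $V$ times a fixed cutoff function, written in a chart. By (\ref{A}), (\ref{dV}) and Poincar\'e's inequality for $A$ and $V$, we can write $\nabla v=G+G'$ with $\|\nabla G\|_p\le C\mathcal E/h$ and $\|G'\|_p\le C\mathcal E$. Compare $\nabla v$ with its mollification at scale $\delta$, and estimate the latter by (\ref{weak}). This gives
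\[
\|\nabla v\|_p\le C\mathcal E\big(1+\delta/h+\delta^{-2}\big).
\]
With $\delta=h^{1/3}$ we get $\|dV\|_p\le Ch^{-2/3}\mathcal E$.

If $F$ is skew, or if $I+F$ is a rotation, then $|F|$ is bounded by a multiple of the norm of its restriction to any plane. Thus $|\nabla u|$ is bounded pointwise by a multiple of its restriction to $TM$ plus the strain. Together with (\ref{A}) and (\ref{dV}), this proves
\[
h^{-1/p}\|\nabla u\|_p\le Ch^{-2/3}\mathcal E ,
\]
which gives both upper bounds. Since $\|u-V\|_p\le Ch\|\nabla u\|_p$ on $\Omega^h$, statement (ii) now follows from (\ref{weak}).

\medskip
\textbf{Step 3. Necessity of the self-stress.} Assume (ii). Let $y$ be a smooth immersion of $\bar S$ that is the identity near $\partial S$, with normal $n_y$. Apply (ii) to the deformation $y+tn_y$ and let $h\to0$. This gives
\begin{equation}\label{mid}
\|(y-\id)_{\tan}\|_{L^p(S)}\le C\|dy^Tdy-I\|_{L^p(S)},
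\end{equation}
with $C$ independent of $y$.

We use one stage of the Nash--Kuiper construction \cite{K,CDS}. Given a smooth immersion $y_0$, a smooth positive definite form $Q$ and $\chi\in C_c^\infty(S)$, it provides smooth immersions $y$, equal to $y_0$ off $\supp\chi$, for which $y-y_0$ and $dy^Tdy-dy_0^Tdy_0-\chi^2Q$ are uniformly as small as we wish.

Let $V=w+\psi n\in C_c^\infty(S,\R^3)$. Take a smooth function $k>\gamma(V)^+$ on $\bar S$, and a cutoff $0\le\chi\le1$ equal to $1$ on $\supp V$. With $y_0=\id+\varepsilon V$ and $Q=2\varepsilon(kI-\gamma(V))$ we obtain
\[
y=\id+\varepsilon V+O(\varepsilon^2),\qquad dy^Tdy=(1+2\varepsilon\chi^2k)I+O(\varepsilon^2).
\]
Insert this in (\ref{mid}), let $\varepsilon\to0$, and then let $k\to\gamma(V)^+$. The result is $\|w\|_p\le C\|\gamma(V)^+\|_p$.

Put $\sigma_0=X_1\otimes X_1+X_2\otimes X_2$. By (\ref{system}) and integration by parts,
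\[
-\int_S\sigma_0:\gamma(V)\le C\|w\|_1\le C\|\gamma(V)^+\|_p .
\]
The functional $E\mapsto C\|E^+\|_p$ is sublinear on symmetric tensor fields in $L^p$. By the Hahn--Banach theorem there is $\sigma_1\in L^q$ such that
\[
\int_S(\sigma_0+\sigma_1):\gamma(V)=0\quad\text{for all }V,\qquad\int_S\sigma_1:E\le C\|E^+\|_p\quad\text{for all }E .
\]
Testing with $E\le0$ shows that $\sigma_1\ge0$. So $\sigma_0+\sigma_1$ is a uniformly tensile self-stress, which is (i).

\medskip
\textbf{Step 4. The Ansatz.} It remains to show that $C_{II}\ge ch^{-4/3}$. We use the known wrinkles along asymptotic lines \cite{TS,H1,Y2}. In an asymptotic chart in $S$, fix a nonzero cutoff function $\chi$, put $\delta=h^{1/3}$, and define $w$ by
\[
w\cdot\partial_1r=\chi\sin(x_2/\delta),\qquad w\cdot\partial_2r=0 .
\]
Let $\psi$ diagonalize $\gamma(w)$, and put $V=w+\psi n$. By (\ref{gii}), $\gamma(V)=O(1)$. The leading term of $\psi$ is $-\chi\cos(x_2/\delta)/(2\delta\Pi_{12})$. Hence $\|dV\|_p\ge c\delta^{-2}$ and $|\nabla^2V|\le C\delta^{-3}$. By (\ref{KL}), the clamped displacement $u=\mathcal KV$ satisfies $|e(u)|\le C$, while $h^{-1/p}\|\nabla u\|_p\ge ch^{-2/3}$. This completes the proof.
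\end{proof}

\end{document}
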